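\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HHom}{\underline{\mathrm{Hom}}}
\newcommand{\FDVect}{\mathrm{FDVect}}
\newcommand{\Coalg}{DG^{\ge 0}\mathrm{Co}_n\mathrm{Alg}_k}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's Tannaka duality theorem for hearts of $t$-structures, which describes the derived categories of a dg category in terms of comodules over a non-negatively graded dg coalgebra. We obtain the coalgebra by truncating the Hochschild complex, and deduce all the equivalences from one estimate on cohomological degrees. The proof works over any field.
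\end{abstract}

\title{Tannaka duality for hearts of $t$-structures by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A $k$-linear abelian category with an exact faithful $k$-linear functor to finite-dimensional vector spaces is the category of finite-dimensional comodules over a coalgebra \cite[\S 7, Theorem 3]{JS}. In \cite{P1}, Pridham proved a version of this for a dg category $\cA$ with a fibre functor $\omega$. The coalgebra is a Hochschild complex
\[
 B\simeq \omega^{\vee}\otimes^{\mathbf L}_{\cA}\omega,
\]
and it has terms in negative degrees even when it has no cohomology there.

The main theorem of \cite{P2} removes these terms when $\cA$ consists of semisimple objects in the heart of a $t$-structure. It gives a dg coalgebra $C$ in non-negative degrees with $\cD(C)\simeq \cD(\cA)/\ker\omega$. For faithful $\omega$, it also matches bounded below modules with bounded below comodules, perfect modules with finite-dimensional comodules, and $\cD(\cA)$ with the coderived category of $C$. The full statement is Theorem \ref{main} below.

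The proof in \cite{P2} begins by rectifying $\cA$ to a dg category in non-negative degrees with $d\cA^0=0$ (Proposition 2.18 there). That step uses a Quillen equivalence of Koszul duality type, a Rees construction, and obstruction theory in Hochschild cohomology. One then forms a bar construction relative to $\cA^0$ and applies the reconstruction theorem of \cite{P1}.

We instead take $C$ to be the good truncation $\tau^{\ge 0}B$. This truncation is mentioned in \cite[Example 2.20]{P2} but set aside, since quasi-isomorphic dg coalgebras can have different derived categories. One estimate overcomes the difficulty: the functor $-\otimes^{\mathbf L}_{\cA}\omega$ does not lower cohomological degrees (Lemma \ref{estimate}). In Section \ref{truncsn} it shows that $B\to C$ is a quasi-isomorphism. In Section \ref{compsn} it reduces the comparison of derived categories to the case of cofree comodules (Proposition \ref{counit}), and it serves as a Nakayama lemma when $\omega$ is faithful.

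The argument needs no rectification of $\cA$, no obstruction theory and no Koszul duality, and it does not assume the theorem of \cite{P1}. It also imposes no condition on the field, whereas Example \ref{imperfect} shows that the rectification need not exist over an imperfect field. We do not reprove the separate results of \cite{P2} on Quillen equivalences and Hopf algebras.

Several ingredients come from earlier work, although we prove what we need of them. The coalgebra $B$ and the adjunction of \S\ref{derivedsn} are those of \cite{P1}. The cell attachments in Lemma \ref{estimate} follow Dwyer, Greenlees and Iyengar \cite[Proposition 3.3]{DGI} and Keller and Nicol\'as \cite[Theorem 4.1]{KN}; compare also \cite[\S 4.1]{Lur}. Lemma \ref{cobar} is taken from Positselski \cite[\S\S 4.4, 5.5]{Pos}. The degree shifting in Proposition \ref{counit} is a way-out argument in the sense of \cite[\S I.7]{Har}, and Lemma \ref{strict} adapts the dg category of morphisms from \cite{Dri}. For related forms of Koszul duality, see \cite[\S 6]{Pos} and \cite{HL}, and for locally finite dg algebras see \cite{KN,Fus}.

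\subsection*{Notational conventions}

Throughout, $k$ is a field and $\otimes=\otimes_k$. Complexes are graded cohomologically and form the dg category $\cC_{\dg}(k)$. We regard the category $\FDVect_k$ of finite-dimensional vector spaces as lying in degree $0$. An abelian category is semisimple if each object is a finite direct sum of simple objects.

For a complex $M$, we write $M\ge n$ to mean that $\rH^iM=0$ for all $i<n$. For a module over a dg category, we require this at every object.

\section{Background}

\subsection{DG modules}

Let $\cA$ be a small dg category. As in \cite{P2}, we put $\cA(X,Y):=\HHom_{\cA}(Y,X)$. Modules are right dg modules unless stated otherwise, and $h_X:=\cA(X,-)$ is the module represented by $X$. The cofibrant modules form a dg category $\cD_{\dg}(\cA)$, whose homotopy category is the derived category $\cD(\cA)$. The bar resolution is a dg functor $Q$ from modules to cofibrant modules, with a natural quasi-isomorphism $QM\to M$.

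The only triangulated subcategory of $\cD(\cA)$ which contains the $h_X$ and is closed under direct sums is $\cD(\cA)$ itself \cite{Kel}. A dg functor between pre-triangulated dg categories is a quasi-equivalence as soon as it induces an equivalence of homotopy categories. We omit the subscript $\dg$ to denote homotopy categories.

\begin{definition}
Let $\cD^+_{\dg}(\cA)\subset\cD_{\dg}(\cA)$ consist of the modules with $M\ge n$ for some $n$. Let $\per_{\dg}(\cA)$ consist of those in the thick subcategory generated by the $h_X$.

For a dg functor $\omega\colon\cA\to\cC_{\dg}(k)$, let $\ker\omega\subset\cD_{\dg}(\cA)$ consist of the $M$ with $M\otimes_{\cA}\omega$ acyclic. Let $(\ker\omega)^{\perp}$ consist of the $M$ with $\HHom_{\cA}(K,M)$ acyclic for all $K\in\ker\omega$.
\end{definition}

\subsection{DG comodules}

Let $C$ be a counital dg coalgebra. Comodules are right dg comodules, and each is the union of its finite-dimensional subcomodules. For a complex $W$, the cofree comodule $W\otimes C$ satisfies $\HHom_C(N,W\otimes C)=\HHom_k(N,W)$.

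\begin{definition}
Call a comodule $J$ \emph{injective} if its underlying graded comodule is injective. Call it \emph{fibrant} if in addition $\HHom_C(N,J)$ is acyclic for all acyclic $N$. Write $\cD^{\co}_{\dg}(C)$ and $\cD_{\dg}(C)$ for the dg categories of injective and of fibrant comodules.

Let $\cD^+_{\dg}(C)\subset\cD_{\dg}(C)$ consist of the $J$ with $J\ge n$ for some $n$. Let $\cF_{\dg}(C)\subset \cD_{\dg}(C)$ consist of the fibrant replacements of finite-dimensional comodules.
\end{definition}

Every comodule admits a quasi-isomorphism to a fibrant one, so $\cD(C)$ is the localisation of comodules at quasi-isomorphisms \cite[Theorem 2.4 and Remark 8.2]{Pos}. This is the only result on comodules that we quote.

\begin{definition}
Write $C\in\Coalg$ if $C$ is concentrated in non-negative degrees and is a nested union of dg subcoalgebras $C_r\supset\rH^0C$, for each of which some iterated comultiplication $C_r/\rH^0C\to(C_r/\rH^0C)^{\otimes m}$ is zero.
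\end{definition}

If $C$ is concentrated in non-negative degrees, then $N^{<n}$ is a graded subcomodule of any comodule $N$. Hence $N^{<n}+dN^{<n}$ is a dg subcomodule, and it is acyclic when $N\ge n$.

\begin{definition}
The cobar resolution of a comodule $N$ is the exact complex $0\to N\to N\otimes C\to N\otimes C\otimes C\to\cdots$, with $C$ coacting on the last factor. Let
\[
 I(N):=\bigoplus_{m\ge0}(N\otimes C^{\otimes m}\otimes C)[-m]
\]
be the total complex of its cofree terms.
\end{definition}

Thus $I$ is an exact dg functor to injective comodules, and it commutes with direct sums and filtered colimits.

\begin{lemma}\label{cobar}
Let $J$ be an injective comodule.
\begin{enumerate}
\item Suppose that $N$ is the union of a continuous well-ordered chain of subcomodules $N_\alpha$, starting at $0$, with each $\HHom_C(N_{\alpha+1}/N_\alpha,J)$ acyclic. Then $\HHom_C(N,J)$ is acyclic.
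\item For every $N$, the maps $N\to I(N)$ and $\HHom_C(I(N),J)\to\HHom_C(N,J)$ are quasi-isomorphisms. The map $J\to I(J)$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\HHom_C(N_{\alpha+1},J)\to\HHom_C(N_\alpha,J)$ are surjective with acyclic kernels. We can therefore build a null-homotopy of any cocycle by transfinite induction, which proves (1).

The cone of $N\to I(N)$ is the total complex of the cobar resolution. The good truncations of the resolution give it an exhaustive increasing filtration whose quotients are cones of isomorphisms, hence contractible. So the cone is acyclic, and (1) applies to it. When $N=J$, the cone $K$ is itself injective, so $\HHom_C(K,K)$ is acyclic and $K$ is contractible.
\end{proof}

\subsection{The duality theorem}

The following combines \cite[Corollary 2.19, Propositions 2.7 and 2.9]{P2}.

\begin{theorem}\label{main}
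Let $\cA$ be a small dg category over $k$ such that $\rH^0\cA$ is semisimple abelian and $\cA(X,Y)\ge0$ for all $X,Y$. Let $\omega\colon\cA\to\cC_{\dg}(k)$ be a dg functor with each $\rH^*\omega(X)$ finite-dimensional and concentrated in degree $0$. Then there exists $C\in\Coalg$ with $C\simeq\omega^{\vee}\otimes^{\mathbf L}_{\cA}\omega$ and quasi-equivalences
\[
 \cD_{\dg}(\cA)/(\ker\omega)\simeq(\ker\omega)^{\perp}\simeq\cD_{\dg}(C).
\]
If $\rH^0\omega\colon\rH^0\cA\to\FDVect_k$ is faithful, there are also quasi-equivalences
\[
 \per_{\dg}(\cA)\simeq\cF_{\dg}(C),\qquad \cD^+_{\dg}(\cA)\simeq\cD^+_{\dg}(C),\qquad \cD_{\dg}(\cA)\simeq\cD^{\co}_{\dg}(C),
\]
each a restriction of the next.
\end{theorem}

\section{Truncation and semisimplicity}\label{truncsn}

From now on, $\cA$ is as in Theorem \ref{main}. Until \S\ref{heartsn} we assume that the fibre functor is a dg functor $V\colon\cA\to\FDVect_k$. Its dual $V^{\vee}$ is an $\cA$-module, with $(\phi a)(v)=\phi(av)$.

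\subsection{The Hochschild coalgebra}

Let $\bar\cA(X,Y)$ be $\cA(X,Y)$ for $X\ne Y$, and $\cA(X,X)/k\cdot\id_X$ for $X=Y$.

\begin{definition}
For a module $M$, let $TM$ be the normalised bar complex
\[
 \bigoplus_{n\ge0}\ \bigoplus_{X_0,\dots,X_n} M(X_0)\otimes\bar\cA(X_0,X_1)[1]\otimes\cdots\otimes\bar\cA(X_{n-1},X_n)[1]\otimes V(X_n).
\]
It is spanned by words $x=m[a_1|\cdots|a_n]v$, and we call $n$ the length of $x$. With $\sigma_i:=|m|+\sum_{j\le i}(|a_j|-1)$, the differential is
\begin{align*}
 dx={}&dm[a_1|\cdots|a_n]v-\sum_{i=1}^n(-1)^{\sigma_{i-1}}m[\cdots|da_i|\cdots]v+(-1)^{\sigma_0}ma_1[a_2|\cdots|a_n]v\\
 &+\sum_{i=1}^{n-1}(-1)^{\sigma_i}m[\cdots|a_ia_{i+1}|\cdots]v-(-1)^{\sigma_{n-1}}m[a_1|\cdots|a_{n-1}]a_nv,
\end{align*}
only the first term being present when $n=0$. Put $B:=T(V^{\vee})$ and $P(X):=Th_X$.
\end{definition}

The dg functor $T$ commutes with cones and colimits, and $TM=M\otimes_{\cA}P$. Filtering by length shows that $T$ preserves quasi-isomorphisms.

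Define $\rho\colon TM\to TM\otimes B$ by cutting words:
\[
 \rho(x):=\sum_{i=0}^n\sum_{e}m[a_1|\cdots|a_i]e\otimes e^{\vee}[a_{i+1}|\cdots|a_n]v,
\]
where $e$ runs over a basis of $V(X_i)$ and $e^\vee$ over the dual basis. This is a chain map. Indeed, the terms of $d\rho(x)$ not occurring in $\rho(dx)$ are those in which some $a_i$ acts on $e$ or on $e^{\vee}$. They cancel in pairs, because
\[
 \sum_e a_ie\otimes e^{\vee}=\sum_e e\otimes e^{\vee}a_i\quad\text{in } V(X_{i-1})\otimes V(X_i)^{\vee}.
\]
Cutting is coassociative, so $B$ is a dg coalgebra and $T$ takes values in $B$-comodules. The counit sends $\phi[\,]v$ to $\phi(v)$ and kills longer words.

\begin{lemma}\label{resolution}
The map $v\mapsto\id_X[\,]v$ makes $V(X)$ a subcomodule of $P(X)$, and $P(X)/V(X)$ is a contractible comodule.
\end{lemma}
\begin{proof}
The first claim is clear from the formula for $\rho$. Let $\pi\colon P\to V$ send $a_0[\,]v$ to $a_0v$ and kill longer words. The usual homotopy
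\[
 s(a_0[a_1|\cdots|a_n]v):=\id_X[a_0|\cdots|a_n]v
\]
satisfies $ds+sd=1-\pi$, and it vanishes on $V(X)$ by normalisation. The difference $\rho s-(s\otimes1)\rho$ comes from the cut just before $a_0$, so it takes values in $V(X)\otimes B$. Hence $s$ induces a colinear contraction of the quotient.
\end{proof}

In particular $\pi\colon P\to V$ is a quasi-isomorphism of left modules. It follows that $TM\simeq M\otimes^{\mathbf L}_{\cA}V$ and $B\simeq V^{\vee}\otimes^{\mathbf L}_{\cA}V$.

\subsection{Non-negativity}

If $X$ is simple, every non-zero map to $X$ in $\rH^0\cA$ is a split epimorphism, so $\rH^0h_X$ is a simple $\rH^0\cA$-module. These modules generate all $\rH^0\cA$-modules, so every $\rH^0\cA$-module is a direct sum of them.

\begin{lemma}\label{estimate}
Let $M\ge0$ be an $\cA$-module.
\begin{enumerate}
\item We have $TM\ge0$.
\item If $X$ is simple and a morphism $h_X\to M$ is non-zero on $\rH^0$, then the induced map $V(X)=\rH^0Th_X\to\rH^0TM$ is injective.
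\end{enumerate}
\end{lemma}
\begin{proof}
Decompose each $\rH^nM$ into simple modules, and choose cocycles representing their generators. This gives a morphism
\[
 L:=\bigoplus_{n\ge0}\bigoplus_{\alpha}h_{X_{n,\alpha}}[-n]\longrightarrow M
\]
which is surjective on cohomology. Since each $h_X\ge0$, we have $L\ge0$ and the morphism is bijective on $\rH^0$. Its cone $M_1$ therefore satisfies $M_1\ge0$, and $M\to M_1$ is zero on cohomology. By Lemma \ref{resolution} we have $TL\ge0$, so $\rH^iTM\to\rH^iTM_1$ is injective for $i<0$.

Repeat the construction to get $M\to M_1\to M_2\to\cdots$. The colimit $M_\infty$ is acyclic. For $i<0$, the space $\rH^iTM$ thus embeds in $\varinjlim_j\rH^iTM_j=\rH^iTM_\infty=0$, which proves (1).

In (2), the morphism is injective on $\rH^0$, so its cone $M'$ satisfies $M'\ge0$. Then $\rH^{-1}TM'=0$ by (1), and the claim follows from the long exact sequence.
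\end{proof}

\begin{proposition}\label{coalgebra}
The quotient $C:=B/(B^{<0}+dB^{<0})$ is a dg coalgebra in $\Coalg$, and $B\to C$ is a quasi-isomorphism of dg coalgebras.
\end{proposition}
\begin{proof}
A tensor of negative degree has a factor of negative degree, so $\rho(B^{<0})\subset B^{<0}\otimes B+B\otimes B^{<0}$. Since $\rho$ and the counit are chain maps, $B^{<0}+dB^{<0}$ is a dg coideal. It is acyclic, by Lemma \ref{estimate} applied to $V^{\vee}$.

Let $C_r$ be spanned by the subcoalgebra $\rH^0C$ and the images of words of length at most $r$. These dg subcoalgebras exhaust $C$. When such a word is cut into $r+2$ pieces, some piece has length $0$. That piece is a cocycle of degree $0$, so its image lies in $\rH^0C$. Hence $C_r/\rH^0C\to(C_r/\rH^0C)^{\otimes(r+2)}$ is zero.
\end{proof}

\section{Comparison of modules and comodules}\label{compsn}

\subsection{Derived categories}\label{derivedsn}

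We now regard $B$-comodules as $C$-comodules via $B\to C$. The functor $T=-\otimes_{\cA}P$ then has the right adjoint
\[
 G:=\HHom_C(P,-),
\]
and all our quasi-equivalences will be restrictions of the dg functor $QG$.

For injective $J$, Lemma \ref{resolution} shows that restriction is a quasi-isomorphism
\begin{equation}\label{restrict}
 GJ(X)\longrightarrow\HHom_C(V(X),J).
\end{equation}
Since $V(X)$ lies in degree $0$, we have $GJ\ge r$ whenever such a $J$ is concentrated in degrees $\ge r$. Since $V(X)$ is finite-dimensional, $GI$ commutes with direct sums and filtered colimits up to quasi-isomorphism.

\begin{proposition}\label{counit}
For every injective $C$-comodule $J$, the counit $TGJ\to J$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Write $E(J)$ for the cone of the counit. As $E$ is a dg functor, it sends graded-split short exact sequences to short exact sequences.

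First let $J=W\otimes C$ be cofree. Then $\pi$ induces a quasi-isomorphism
\[
 W\otimes V^{\vee}=\HHom_k(V,W)\longrightarrow\HHom_k(P,W)=GJ.
\]
Applying $T$ and composing with the counit gives a comodule map $W\otimes B\to W\otimes C$. This is the projection, because both maps have the same composite with $W\otimes C\to W$. By Proposition \ref{coalgebra}, $E(J)$ is acyclic.

Next let $J=I(N)$, with $N$ concentrated in degrees $\ge n$. Let $J_r\subset J$ be the sum of the terms with $m\ge r$. Then $J/J_r$ is a finite graded-split extension of cofree comodules, so $E(J_r)\to E(J)$ is a quasi-isomorphism. But $J_r$ is injective and concentrated in degrees $\ge n+r$. Hence $GJ_r\ge n+r$, and Lemma \ref{estimate} gives $TGJ_r\ge n+r$. It follows that $E(J)\ge n+r-1$ for every $r$, so $E(J)$ is acyclic.

Any comodule $N$ is a filtered union of finite-dimensional ones, and $EI$ commutes with filtered colimits up to quasi-isomorphism. So $E(I(N))$ is acyclic for all $N$. Finally, an injective $J$ is homotopy equivalent to $I(J)$ by Lemma \ref{cobar}.
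\end{proof}

\begin{corollary}\label{quotient}
The dg functors $QG\colon\cD_{\dg}(C)\to(\ker V)^{\perp}$ and $(\ker V)^{\perp}\to\cD_{\dg}(\cA)/(\ker V)$ are quasi-equivalences.
\end{corollary}
\begin{proof}
The functor $T\colon\cD(\cA)\to\cD(C)$ has kernel $\ker V$. It has a right adjoint $R$, given by $G$ on fibrant comodules. By adjunction $R$ lands in $(\ker V)^{\perp}$, and by Proposition \ref{counit} it is fully faithful.

The triangle identity shows that the cone of the unit $M\to RTM$ lies in $\ker V$. If $M\in(\ker V)^{\perp}$, the cone also lies in $(\ker V)^{\perp}$, so it vanishes. This gives the first equivalence.

The homotopy category of the dg quotient is the Verdier quotient \cite[Theorem 3.4]{Dri}. There each $M$ becomes isomorphic to $RTM$, while morphisms into objects of $(\ker V)^{\perp}$ are unchanged. This gives the second.
\end{proof}

\subsection{Faithful fibre functors}\label{faithfulsn}

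In this subsection, assume that $V$ is faithful on $\rH^0\cA$, so that $V(X)\neq0$ for every simple $X$. Lemma \ref{estimate}(2), applied in the lowest degree with non-zero cohomology, then gives a Nakayama lemma:
\begin{equation}\label{nakayama}
 \text{if $M\ge n$ for some $n$ and $TM$ is acyclic, then $M$ is acyclic.}
\end{equation}

\begin{proposition}\label{plus}
The dg functor $QG$ gives a quasi-equivalence $\cD^+_{\dg}(C)\to\cD^+_{\dg}(\cA)$, with inverse $T$ on homotopy categories.
\end{proposition}
\begin{proof}
Let $J\ge n$ be fibrant. A closed map $V(X)\to J$ of degree less than $n$ factors through the acyclic subcomodule $J^{<n}+dJ^{<n}$, so it is null-homotopic. By \eqref{restrict}, $GJ\ge n$. Together with Lemma \ref{estimate}, this shows that the adjunction $T\dashv R$ restricts to $\cD^+(\cA)$ and $\cD^+(C)$. Its counit is invertible. The cone of its unit is bounded below and killed by $T$, so vanishes by \eqref{nakayama}.
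\end{proof}

\begin{lemma}\label{socle}
Every non-zero comodule $N$ has a non-zero subcomodule isomorphic to a shift of some $V(X)$.
\end{lemma}
\begin{proof}
Let $N'$ be the kernel of the reduced coaction $N\to N\otimes(C/\rH^0C)$. Since $C\in\Coalg$, each element of $N$ is killed by some iterate of this map. The map is therefore not injective, so $N'\ne0$. Now $N'$ is a complex of $\rH^0C$-comodules, so its cocycles in any one degree form a subcomodule of $N$. We may thus assume that $N$ is concentrated in degree $0$.

Put $M:=GI(N)$. Then $M\ge0$, and $\rH^0TM\cong N\ne0$ by Proposition \ref{counit}. Lemma \ref{estimate}(1) shows that $M\ge1$ is impossible. So there are a simple object $X$ and a morphism $h_X\to M$ which is non-zero on $\rH^0$. By Lemma \ref{estimate}(2), the comodule map
\[
 V(X)\to Th_X\to TM\to I(N)
\]
is injective. Its image lies in the cocycles of degree $0$, which form the subcomodule $N\subset I(N)$.
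\end{proof}

\begin{proposition}\label{perfect}
The quasi-equivalence of Proposition \ref{plus} restricts to $\cF_{\dg}(C)\simeq\per_{\dg}(\cA)$.
\end{proposition}
\begin{proof}
The essential image of $\per(\cA)$ under $T$ is the thick subcategory of $\cD^+(C)$ generated by the $V(X)$. It contains all finite-dimensional comodules, by Lemma \ref{socle} and induction on dimension. Conversely, each of its objects $N$ has finite-dimensional total cohomology. We show that such an $N$ is quasi-isomorphic to a finite-dimensional comodule.

After truncating, we may assume that $N$ is zero in sufficiently low degrees. Choose a finite-dimensional subcomodule $N'$ which surjects onto $\rH^*N$. Suppose that $\rH^jN'\to\rH^jN$ is injective for all $j>i$, as holds for large $i$. Choose a finite-dimensional graded subcomodule $U\subset N^{<i}$ such that $dU$ contains all elements of $(N')^i$ which are boundaries in $N$. Replacing $N'$ with $N'+U+dU$ changes nothing in degrees above $i$, and adds only boundaries in degree $i$. So the map becomes injective for $j=i$ as well. After finitely many such steps, $N'\to N$ is a quasi-isomorphism.
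\end{proof}

\begin{proposition}\label{coderived}
The dg functor $QG\colon\cD^{\co}_{\dg}(C)\to\cD_{\dg}(\cA)$ is a quasi-equivalence.
\end{proposition}
\begin{proof}
By Lemma \ref{cobar}(2), the functor $G\colon\cD^{\co}(C)\to\cD(\cA)$ has the left adjoint $IT$, applied to cofibrant modules. It suffices to show that the unit $\eta_M\colon M\to GITM$ is always a quasi-isomorphism and that $G$ has zero kernel.

The composite $TM\to TGITM\to ITM$ is the canonical quasi-isomorphism, so $T\eta_M$ is a quasi-isomorphism by Proposition \ref{counit}. Take $M=h_X$. By Lemma \ref{resolution}, the inclusion $I(V(X))\to ITh_X$ is graded-split with contractible cokernel, so it is a homotopy equivalence. Hence $GITh_X\ge0$, and \eqref{nakayama} shows that the cone of $\eta_{h_X}$ is acyclic. The modules for which $\eta_M$ is a quasi-isomorphism are closed under shifts, cones and direct sums, so they exhaust $\cD(\cA)$.

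Now let $J$ be injective with $GJ$ acyclic. By \eqref{restrict}, each $\HHom_C(V(X),J)$ is acyclic. Applying Lemma \ref{socle} transfinitely, we write $J$ as the union of a continuous well-ordered chain whose quotients are shifts of comodules $V(X)$. By Lemma \ref{cobar}(1), $\HHom_C(J,J)$ is acyclic, so $J$ is contractible.
\end{proof}

\subsection{Hearts of $t$-structures}\label{heartsn}

A fibre functor on the heart of a $t$-structure is usually concentrated in degree $0$ only up to quasi-isomorphism. It remains to allow for this.

\begin{lemma}\label{strict}
For $\omega$ as in Theorem \ref{main}, there are a quasi-equivalence $q\colon\cA'\to\cA$, bijective on objects, and a dg functor $V\colon\cA'\to\FDVect_k$ with $V\cong\omega q$ in the derived category of left $\cA'$-modules.
\end{lemma}
\begin{proof}
Put $V(X):=\rH^0\omega(X)$, and let $K(X)$ be the cone of a chosen quasi-isomorphism $V(X)\to\omega(X)$. This is a contractible complex containing $\omega(X)$, with quotient $V(X)[1]$. Give $\cA'$ the objects of $\cA$ and the morphism complexes
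\[
 \HHom_{\cA'}(X,Y):=\{(a,g)\in\HHom_{\cA}(X,Y)\times\HHom_k(K(X),K(Y)) : g|_{\omega(X)}=\omega(a)\},
\]
with componentwise composition. The projection $q(a,g):=a$ is surjective with acyclic kernel $\HHom_k(V(X)[1],K(Y))$, so $q$ is a quasi-equivalence. The maps $g$ make $K$ an acyclic left $\cA'$-module with submodule $\omega q$. The quotient $V[1]$ is then a left $\cA'$-module, isomorphic to $\omega q[1]$ in the derived category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q$ and $V$ from Lemma \ref{strict}. Extension of scalars along $q$ is a quasi-equivalence $\cD_{\dg}(\cA')\to\cD_{\dg}(\cA)$. It identifies the perfect modules and the bounded below modules on the two sides, and it identifies $\ker V$ with $\ker\omega$. Moreover $V^{\vee}\otimes^{\mathbf L}_{\cA'}V\simeq\omega^{\vee}\otimes^{\mathbf L}_{\cA}\omega$, and $V$ is faithful on $\rH^0\cA'$ if $\rH^0\omega$ is faithful. We may therefore replace $(\cA,\omega)$ with $(\cA',V)$.

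Proposition \ref{coalgebra} now provides $C$, and Corollary \ref{quotient} gives the first pair of quasi-equivalences. Propositions \ref{perfect}, \ref{plus} and \ref{coderived} give the other three.
\end{proof}

We end with a dg category to which the theorem applies, but which cannot be rectified as in \cite[Proposition 2.18]{P2}.

\begin{example}\label{imperfect}
Let $k$ have characteristic $p>0$, and let $c\in k$ not be a $p$th power. Put $f:=t^p-c$ and $L:=k[t]/(f)$, and write $\alpha\in L$ for the class of $t$. Let $\cA$ be the dg category of finite direct sums of the complex $k[t]\xrightarrow{f}k[t]$ of $k[t]$-modules, placed in degrees $-1$ and $0$. Let $\omega$ be the forgetful functor. Then $\rH^0\cA\simeq\FDVect_L$, Theorem \ref{main} applies, and $\per(\cA)$ is the thick subcategory of $\cD(k[t])$ generated by $L$.

Suppose that $\cA$ were quasi-equivalent to a dg category $\mathcal B$ in non-negative degrees with $d\mathcal B^0=0$. The projection $\mathcal B\to\mathcal B^0$ would induce a $k$-linear exact functor $\Phi\colon\per(\cA)\to\cD(L)$ with $\Phi(L)=L$. The module $N:=k[t]/(f^2)$ is an extension of $L$ by $L$, so $\Phi(N)$ would be a two-dimensional $L$-vector space. Multiplication by $f$ on $N$ is the composite $N\to L\to N$ of the two maps in the extension, so $\Phi(f)$ would be non-zero with square zero.

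However, $\Phi(f)=(\Phi(t)-\alpha)^p$. Thus $\Phi(t)-\alpha$ would be a nilpotent operator on a two-dimensional space with non-zero $p$th power, which is impossible.
\end{example}

\end{document}
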